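# A short proof of the Torelli theorem for the Deligne–Hitchin moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Gómez, Hoffmann and Logares proved that the $\mathrm{SL}(r,\mathbb C)$ Deligne–Hitchin moduli space of a compact Riemann surface $X$ determines the unordered pair $\{X,\overline X\}$. We give a short proof that uses neither the moduli space of vector bundles nor any other Torelli theorem. Compact subvarieties detect the two Higgs fibres, rational curves detect the Hitchin discriminant, and Liouville's theorem recovers the curve from the discriminant. The proof covers every genus $g\ge2$ and every rank $r\ge 2$.

## 1. Introduction

Let $X$ be a compact connected Riemann surface and $\overline X$ its conjugate. Write $\mathcal M_{\rm DH}(X,r)$ for its $\mathrm{SL}(r,\mathbb C)$ Deligne–Hitchin moduli space.

**Theorem.** *Let $X,X'$ be compact connected Riemann surfaces of genera $g,g'\ge2$, and let $r,r'\ge2$. If $\mathcal M_{\rm DH}(X,r)$ and $\mathcal M_{\rm DH}(X',r')$ are isomorphic as complex analytic spaces, then $r=r'$, and $X'\cong X$ or $X'\cong\overline X$.*

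The isomorphism is not assumed to respect the projection to $\mathbb P^1$ or any other structure.

### Previous results

Biswas, Gómez, Hoffmann and Logares [BGHL] proved the theorem for fixed $r$, with $g\ge3$ and $(g,r)\ne(3,2)$. Biswas, Gómez and Hoffmann [BGH] streamlined the argument and extended it to all semisimple groups, for $g\ge3$. Theirs is the simplest earlier proof that I know. There are also versions for parabolic bundles [AG] and for generalized twistor spaces [HHZ], again for $g\geq 3$.

Both [BGHL] and [BGH] locate the moduli space $N$ of semistable bundles inside $\mathcal M_{\rm DH}$. They need five results:

1. The smooth locus of $N$ has no nonzero holomorphic vector fields.
2. It has no nonzero holomorphic $1$-forms.
3. The torsor of connections over it has no holomorphic section.
4. Every other component of the $\mathbb C^*$-fixed locus in the Higgs moduli space has smaller dimension than $N$.
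5. The variety $N$ determines $X$. For $\mathrm{SL}(r,\mathbb C)$ this is the Torelli theorem of Kouvidakis and Pantev [KP].

### What is new

The proof below uses none of these five results, and it does not use the $\mathbb C^*$-action. About Higgs bundles it needs only the basic description of the Hitchin fibration, which already underlies the proofs of item 5 in [KP, HR, BGM]. Two observations make this possible.

* The compact irreducible subvarieties of $\mathcal M_{\rm DH}$ of dimension at least two sweep out exactly the two Higgs fibres (Lemma 1).
* The Hitchin discriminant determines $X$ by its complex analytic structure alone, because $X$ is hyperbolic (Lemmas 3 and 4). The single case $(g,r)=(2,2)$ is treated by hand.

To my knowledge the theorem is new in genus two. For $(g,r)=(2,2)$, item 5 is false, since $N\cong\mathbb P^3$ for every $X$ [NR]. I do not treat groups other than $\mathrm{SL}(r,\mathbb C)$.

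### Borrowed ideas

The recovery of the Hitchin map from global functions appears in [BG], and the irreducibility of the discriminant in [KP]. The idea of detecting the discriminant by rational curves and recovering $X$ from it comes from Hwang–Ramanan [HR] and Biswas–Gómez–Muñoz [BGM]; see [GGL] for a recent use.

Those papers start from an isomorphism of moduli spaces of bundles, so their map of Hitchin bases is algebraic and $\mathbb C^*$-equivariant. Neither property is given here, and Lemma 4 makes both unnecessary. That lemma is an analytic counterpart of a remark on rational fibrations following [BGM, Proposition 4.2]. The computation in Lemma 3(c) is the classical one behind projective biduality.

## 2. Notation and standard facts

Analytic sets carry their reduced structure. Let $K$ be the canonical bundle of $X$, and put
$$B=\bigoplus_{i=2}^rH^0(X,K^i),\qquad n=\dim B=(r^2-1)(g-1)\ge3 .$$
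Let $M=M(X,r)$ be the moduli space of semistable Higgs bundles $(E,\theta)$ of rank $r$ with $\det E\cong\mathcal O_X$ and $\operatorname{tr}\theta=0$. The Hitchin map $h:M\to B$ sends $(E,\theta)$ to the coefficients $b=(b_2,\dots,b_r)$ of
$$P_b=\det(y-\theta)=y^r+b_2y^{r-2}+\dots+b_r .$$
Here $y$ is the tautological fibre coordinate on the total space $\operatorname{Tot}K$. The *spectral curve* $\pi:C_b\to X$ is the subscheme $\{P_b=0\}$ of $\operatorname{Tot}K$. The *discriminant* is
$$D=\{b\in B: C_b\text{ is not smooth}\}.$$

Besides textbook complex and algebraic geometry, we use the following four facts.

**(F1)** By construction, there is a holomorphic map $p:\mathcal M_{\rm DH}(X,r)\to\mathbb P^1$ with fibres $M(X,r)$ over $0$ and $M(\overline X,r)$ over $\infty$. Every other fibre is biholomorphic to the affine variety $\operatorname{Hom}(\pi_1X,\mathrm{SL}(r,\mathbb C))/\!\!/\mathrm{SL}(r,\mathbb C)$. See [Si2, §4].

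**(F2)** The variety $M$ is irreducible of dimension $2n$, and $h$ is proper and surjective. For general $b$ the curve $C_b$ is smooth. Whenever $C_b$ is smooth, $h^{-1}(b)$ is isomorphic to a connected abelian variety, the Prym variety of $C_b\to X$. See [Si1, §§6, 11], [Ni, Theorem 6.1], [Hi, §5.1] and [BNR, §3].

**(F3)** If $C_b$ is integral, then $L\mapsto(\pi_*L,\pi_*y)$ is a bijection from isomorphism classes of rank one torsion-free sheaves on $C_b$ to isomorphism classes of Higgs bundles, of any determinant, with characteristic polynomial $P_b$ [BNR, Proposition 3.6]. These Higgs bundles are stable, since they have no proper nonzero invariant subbundles.

**(F4)** If $C$ is a singular integral projective curve with normalization $\widetilde C$, then the kernel of $\operatorname{Pic}^0C\to\operatorname{Pic}^0\widetilde C$ is a connected linear algebraic group of positive dimension [BLR, §9.2]. In particular it contains a copy of $\mathbb G_a$ or $\mathbb G_m$.

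Primes denote the corresponding objects for $(X',r')$.

## 3. Four lemmas

### Compact subvarieties detect the Higgs fibres

**Lemma 1.** *The union of all compact irreducible analytic subsets of $\mathcal M_{\rm DH}(X,r)$ of dimension at least $2$ is $M(X,r)\sqcup M(\overline X,r)$.*

*Proof.* Let $Z$ be such a subset and let $\lambda\in\mathbb C^*$. The set $Z\cap p^{-1}(\lambda)$ is a compact analytic subset of an affine variety, so it is finite. It is also locally cut out in $Z$ by one equation, so it has no isolated points. Hence it is empty.

Conversely, by (F2), every irreducible component of every Hitchin fibre is compact and has dimension at least $2n-n\ge3$. This applies to both $X$ and $\overline X$. ∎

### Rational curves detect the discriminant

**Lemma 2.** *A biholomorphism $F:M\to M'$ induces a biholomorphism $f:B\to B'$ with $h'\circ F=f\circ h$. If $C_b$ is integral and singular, then $f(b)\in D'$.*

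*Proof.* Let $M\to\widehat B\to B$ be the analytic Stein factorization of $h$. By (F2), $\widehat B$ is irreducible, and $\widehat B\to B$ is finite, surjective and generically one-to-one. Since $B$ is smooth, $\widehat B=B$. Thus every holomorphic function on $M$ is pulled back from $B$.

Applying this to the coordinates of $h'\circ F$ gives $f$, and the same argument for $F^{-1}$ gives its inverse. In particular $h^{-1}(b)\cong h'^{-1}(f(b))$.

An abelian variety contains no rational curve. By (F2), it therefore remains to find a rational curve in $h^{-1}(b)$ when $C_b$ is integral and singular. By (F4), there is a family $(L_t)_{t\in T}$ of pairwise non-isomorphic line bundles on $C_b$, containing $\mathcal O_{C_b}$, with $T=\mathbb G_a$ or $\mathbb G_m$. Choose a square root $\kappa$ of $K$ and put
$$E_t=\kappa^{r-1}\otimes\pi_*L_t .$$
The morphism $T\to\operatorname{Pic}X$, $t\mapsto\det E_t$, is constant because $T$ is a rational curve. Its value is $\mathcal O_X$, because $\pi_*\mathcal O_{C_b}=\bigoplus_{i=0}^{r-1}K^{-i}$.

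By (F3), $t\mapsto(E_t,\pi_*y)$ is then an injective morphism $T\to h^{-1}(b)$. It extends to $\mathbb P^1$ because $h$ is proper. ∎

### The discriminant maps to the curve

Consider the incidence variety
$$I=\{(z,b)\in\operatorname{Tot}K\times B:\ z\text{ is a singular point of }C_b\}.$$
It has projections $\xi:I\to X$ and $q:I\to B$, and $q(I)=D$.

**Lemma 3.** *Assume $(g,r)\ne(2,2)$.*

* (a) *The map $\xi$ is a holomorphic fibre bundle with fibre $\mathbb C^{n-2}$.*
* (b) *The set $D$ is an irreducible algebraic hypersurface, and the points $b$ with $C_b$ integral are dense in $D$.*
* (c) *There is a rational map $\sigma:D\dashrightarrow X$ with $\sigma\circ q=\xi$. In particular, $\sigma$ is nonconstant.*

*Proof.* The assumption gives $\deg K^r\ge2g+1$, so $K^r$ is very ample.

(a) Take a small disc $U\subset X$ with coordinate $x$, and trivialize $K$ by $dx$. Over $U$, the variety $I$ is defined by
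$$\partial_yP_b(x,y)=0,\qquad P_b(x,y)=0,\qquad\partial_xP_b(x,y)=0.\tag{1}$$

Suppose $r\ge3$. Since $K^{r-1}$ has no base points and $K^r$ is very ample, $b_{r-1}(x)$, $b_r(x)$ and $\partial_xb_r(x)$ are independent linear forms on $B$. Complete them, summand by summand, to linear coordinates on $B$ that depend holomorphically on $x$. The equations (1) successively express these three forms as holomorphic functions of $x$, $y$ and the other $n-3$ coordinates.

If $r=2$, the equations say that $y=0$ and that the two independent linear forms $b_2(x)$ and $\partial_xb_2(x)$ vanish. In both cases $\xi^{-1}(U)\cong U\times\mathbb C^{n-2}$ over $U$.

(b) By (a), $I$ is smooth and irreducible of dimension $n-1$. The map $q$ is proper, because $I$ is closed in the family of all spectral curves, which is finite over $X\times B$. So $D$ is closed and irreducible.

Choose a nonzero $a\in H^0(K^r)$ with a multiple zero, which is possible since $h^0(K^r)\geq 3$. The singular set of the curve $y^r+a=0$ is finite and nonempty. Thus $q$ has a finite nonempty fibre, and $\dim D=n-1$.

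If $C_b$ is not integral, Gauss's lemma writes $P_b$ as a product of monic polynomials of degrees $k$ and $r-k$, with $0<k<r$, whose coefficients are holomorphic sections of powers of $K$. Such polynomials of degree $k$ depend on $\sum_{i=1}^kh^0(K^i)=k^2(g-1)+1$ parameters. The two coefficients in $H^0(K)$ must add up to zero. So these $b$ form a set of dimension at most
$$\bigl(k^2+(r-k)^2\bigr)(g-1)+2-g\;=\;n+1-2k(r-k)(g-1)\;\le\; n-3 .$$
This is less than $\dim D$, which proves the density.

(c) Let $\delta$ be an irreducible polynomial defining $D$. Take a general point $(z,b)\in I$, with $z=(x,y)$. By generic smoothness, $d\delta_b\neq0$ and $dq$ maps the tangent space of $I$ onto $T_bD=\ker d\delta_b$.

Differentiate the identity $P_b(x,y)=0$ along $I$. By (1), the terms in $dx$ and $dy$ vanish, leaving
$$\sum_{i=2}^r\dot b_i(x)\,y^{r-i}=0\qquad\text{for all }\dot b\in T_bD .$$
The left side is a nonzero linear form in $\dot b\in B$, so it is proportional to $d\delta_b$. Its restriction to the summand $H^0(K^r)$ is evaluation at $x$. Therefore
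$$\sigma(b):=\bigl[\,d\delta_b|_{H^0(K^r)}\,\bigr]\in\mathbb P\bigl(H^0(K^r)^*\bigr)$$
is the image of $x$ under the embedding of $X$ by $|K^r|$. This formula defines the required rational map. ∎

### Liouville's theorem

**Lemma 4.** *Let $\xi:I\to X$ be any holomorphic fibre bundle with fibre $\mathbb C^m$, and let $Y\subset\mathbb P^d$ be a smooth projective curve of genus at least $2$. Every meromorphic map $\varphi:I\dashrightarrow Y$ equals $u\circ\xi$ for some holomorphic map $u:X\to Y$.*

*Proof.* Locally $\varphi=[s_0:\dots:s_d]$, where the $s_j$ are holomorphic functions without a common factor. Their common zeros form an analytic set $A\subset I$ of codimension at least $2$, and $\varphi$ is holomorphic outside $A$.

Join any two points of $\xi^{-1}(x)\setminus A$ by an affine line $\ell\cong\mathbb C$ in $\xi^{-1}(x)\cong\mathbb C^m$. The set $\ell\cap A$ is discrete. Cancelling the common zeros of the $s_j|_\ell$ extends $\varphi|_{\ell\setminus A}$ to a holomorphic map $\mathbb C\to Y$. This map lifts to the universal cover of $Y$, which is a disc, so it is constant by Liouville's theorem.

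Thus $\varphi$ is constant on the fibres of the submersion $I\setminus A\to X$. This submersion is surjective, since $A$ contains no hypersurface. So $\varphi$ descends to a holomorphic map $X\to Y$. ∎

## 4. Proof of the theorem

By Lemma 1 and the connectedness of the Higgs moduli spaces, an isomorphism $\mathcal M_{\rm DH}(X,r)\to\mathcal M_{\rm DH}(X',r')$ maps either $M(X,r)$ or $M(\overline X,r)$ biholomorphically onto $M(X',r')$. After replacing $X$ by $\overline X$ if necessary, we have a biholomorphism $M\to M'$. In particular $n=n'$.

It suffices to show that $X\cong X'$, for then $n=n'$ also gives $r=r'$. Let $f:B\to B'$ be the biholomorphism of Lemma 2. Note that $n=3$ exactly when $(g,r)=(2,2)$.

**The case $n>3$.** Lemmas 2 and 3(b) give $f(D)\subset D'$. By symmetry, $f(D)=D'$. Consider the composition
$$I\xrightarrow{\ q\ }D\xrightarrow{\ f\ }D'\overset{\sigma'}{\dashrightarrow}X' .$$
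The map $f\circ q$ is holomorphic and surjective, and $\sigma'$ is a nonconstant rational map. So the composition is a nonconstant meromorphic map. By Lemmas 3(a) and 4, it descends to a nonconstant holomorphic map $X\to X'$.

By symmetry there is also a nonconstant holomorphic map $X'\to X$. The Riemann–Hurwitz formula gives $g=g'$ and, since $g\ge2$, shows that both maps have degree one. Hence $X\cong X'$.

This settles every case considered in [BGHL]. One further case remains.

**The case $n=3$.** Now $g=g'=r=r'=2$. The canonical map $X\to\mathbb P^1$ is a double cover with six branch points $w_1,\dots,w_6$, and $B=\operatorname{Sym}^2H^0(K)$ is the space of binary quadratic forms. The curve $y^2+b=0$ is singular exactly when $b$ has a multiple zero on $X$. Hence
$$D=Q\cup\Pi_1\cup\dots\cup\Pi_6,$$
where $Q$ is the quadric cone of squares and $\Pi_j$ is the plane of forms vanishing at $w_j$.

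For $b\notin Q$ the curve $C_b$ is integral. So Lemma 2 and continuity give $f(\Pi_j)\subset D'$. Thus $f(\Pi_j)$ is a smooth irreducible component of $D'$. Since $Q'$ is singular, we may renumber so that $f(\Pi_j)=\Pi_j'$.

The only point common to the six planes is $0$. Hence $f(0)=0$, and the linear isomorphism $df_0$ carries each $\Pi_j$ to $\Pi'_j$.

As points of $\mathbb P(B^*)$, the $\Pi_j$ are the images of the $w_j$ under the Veronese embedding of $\mathbb P^1$ as a conic. Two smooth conics with six common points coincide. So $df_0$ induces an isomorphism between the two conics that matches the branch points of $X$ and $X'$. Therefore $X\cong X'$. ∎

**Remark.** The proof also shows that the complex analytic space $M(X,r)$ determines $X$ and $r$ for all $g,r\ge2$. The same holds for the moduli space of $\lambda$-connections $p^{-1}(\mathbb C)$, in which the union described in Lemma 1 is $M(X,r)$ alone.
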